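\documentclass[leqno,11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry,titlesec,enumitem}
\setlist{nolistsep}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\title{The Hodge Index Bound for Curves on Singular Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThA}{Main Theorem}
\theoremstyle{remark}
\newtheorem{num}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cE{\mathscr{E}}
\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathscr{L}}
\newcommand\cM{\mathscr{M}}
\newcommand\cO{\mathscr{O}}
\newcommand\cT{\mathscr{T}}
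\newcommand\bP{\mathbf{P}}
\newcommand\bE{\mathbf{E}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\len}{length}

\begin{document}
\maketitle

{\small
We prove that the bound which the Hodge index theorem gives for the genus of a curve on a smooth
complete intersection surface holds on every integral complete intersection surface, whatever its
singularities. Equality occurs exactly for hypersurface sections. This answers a question recorded by
Di Gennaro, Rapagnetta and Sabatino. The proof filters a Frobenius pull-back taken on the ambient
projective space. The same method gives Bogomolov's inequality, with no correction term, on normal
complex surfaces with local complete intersection singularities.
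}

\section*{Introduction}

Let $S\subset\bP^N$ be an integral surface of degree $s$ and sectional genus $\pi$ over an algebraically
closed field. Noether's problem asks for the largest arithmetic genus $p_a(C)=1-\chi(\cO_C)$ of a curve
$C\subset S$ of given degree $d$. If $S$ is smooth and $\omega_S\cong\cO_S(\kappa)$, then adjunction and the
Hodge index theorem give
\begin{equation*}\tag{$*$}
p_a(C)\le \frac{d^2}{2s}+\frac{\kappa d}{2}+1=\frac{d^2}{2s}+\frac{d}{2s}(2\pi-2-s)+1,
\end{equation*}
as Harris observed \cite[p.\,196]{Har}. On a singular surface $C$ need not be a Cartier divisor, and this
argument breaks down.

For surfaces in $\bP^3$ the inequality survives. For integral curves of large degree it is part of the work of
Halphen, Gruson and Peskine \cite{GP} and Harris \cite{Har}. Liu \cite[4.1]{Liu} treats arbitrary
one-dimensional subschemes by wall-crossing on $\bP^3$, following Macr\`\i\ and Schmidt \cite{MS}.

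In higher codimension, Di Gennaro \cite{DG} proved $(*)$ for integral curves with $d\gg s$, up to an additive
constant. Di Gennaro, Rapagnetta and Sabatino \cite[2.6]{DRS} recently obtained it for all curves, with $s^4$ in place
of the final $1$. They state as an open question whether $(*)$ itself holds when $S$ is a possibly singular
complete intersection, $C$ is integral and $d\gg s$ \cite[2.7(ii)]{DRS}.

\medskip
We show that it does, and that no assumption on $C$ is needed.

\begin{ThA}
Let $S\subset\bP^N$ be an integral complete intersection surface of degree $s$ over an algebraically closed field
of any characteristic\textup{,} with $\omega_S\cong\cO_S(\kappa)$. Then every one-dimensional closed subscheme
$C\subset S$ of degree $d$ satisfies
\begin{equation*}
p_a(C)\le \frac{d^2}{2s}+\frac{\kappa d}{2}+1 .
\end{equation*}
Equality holds if and only if $C$ is the scheme-theoretic intersection of $S$ with a hypersurface.
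\end{ThA}

The surface may be non-normal, and $C$ may be supported in its singular locus. Here are three instances:
\begin{enumerate}
\item[(i)] If $S\subset\bP^4$ has type $(a,b)$, then $p_a(C)\le d^2/(2ab)+(a+b-5)d/2+1$.
\item[(ii)] If $S\subset\bP^5$ is cut out by three quadrics, then $p_a(C)\le d^2/16+1$.
\item[(iii)] If $s$ divides $d$, the curves of degree $d$ and maximal genus on $S$ are precisely the
hypersurface sections. This solves Noether's problem on $S$ in these degrees.
\end{enumerate}

The hypothesis on $S$ enters through more than the shape of $\omega_S$: the bound fails for some normal
arithmetically Gorenstein surfaces (see (\ref{ex}) below).

On normal surfaces the method also applies to sheaves of higher rank. Langer \cite{Lan2} proved a Bogomolov inequality
on any normal surface, with an error term depending on the singularities. In characteristic zero no such
term is needed for rational double points (see \cite{Lan2} and Nuer--Sorani \cite{NS}). We show in (\ref{thmB}) that
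none is needed for local complete intersection singularities.

\bigskip
The proof of the Main Theorem takes place in characteristic $p$. The Hilbert polynomial of a two-dimensional
sheaf on $\bP^N$ determines a slope $\mu$ and a second invariant $\delta$, and $(*)$ says that
$\delta(\cM)\le\delta(\cO_S)$ for the ideal sheaf $\cM\subset\cO_S$ of $C$. Pulling back by the $q$-th power
Frobenius map of $\bP^N$ multiplies $\delta$ by $q^2$. The pull-back lives on a thickening of $S$. Cutting it into
semistable sheaves on $S$, we find
\begin{equation*}\tag{$**$}
q^2\delta(\cM)\le \text{constant}+\text{variance of the slopes of the pieces}.
\end{equation*}
The equations of $S$ and the differential operators of $\bP^N$ act on the pieces in opposite directions. Together
they force the variance to be at most $q^2\delta(\cO_S)$, and the constant disappears as $q$ grows.

The origins of these tools are described in (\ref{rel}). In particular, filtering a Frobenius pull-back by the
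equations of a complete intersection is an idea of Dutta \cite{Dut}.

Section 1 contains the proof of the Main Theorem. Section 2 treats normal surfaces and compares our argument with
earlier ones. Section 3 collects some questions that we could not answer.

\section{Proofs}

We work over an algebraically closed field $k$ and put $c=N-2$. Throughout this section, $S\subset\bP^N$ is an integral
surface whose homogeneous ideal is generated by forms $f_1,\dotsc,f_c$ of degrees $d_1,\dotsc,d_c$.
Thus $s=\prod d_i$ and $\kappa=\sum d_i-N-1$. We write $\cI\subset\cO_{\bP^N}$ for the ideal sheaf of $S$.

\begin{definition}\label{def}
Let $\cF$ be a coherent sheaf on $\bP^N$ with two-dimensional support, and let $h$ be the hyperplane class. We
define $m=m(\cF)>0$, $\mu=\mu(\cF)$ and $\delta=\delta(\cF)$ by
\begin{equation*}
\ch(\cF)=m\,h^c\,e^{\mu h}\,(1+\tfrac12\delta h^2).
\end{equation*}
By Riemann--Roch, this is equivalent to
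\begin{equation*}
\chi(\cF(t))=\frac m2\Big(\big(t+\mu+\tfrac{N+1}{2}\big)^2+\delta-\tfrac{N+1}{12}\Big).
\end{equation*}
Semistability and Harder--Narasimhan filtrations of torsionfree sheaves refer to the slope $\mu$.
\end{definition}

\begin{num}[Formal properties]\label{formal}
The following are read off from the definition.
\begin{enumerate}
\item[(i)] $\mu(\cF(n))=\mu(\cF)+n$ and $\delta(\cF(n))=\delta(\cF)$.
\item[(ii)] Passing to a subsheaf of finite colength $l$ lowers $\delta$ by $2l/m$.
\item[(iii)] Suppose $\cF$ has a filtration with two-dimensional quotients $\cF_\nu$. Form the mean $\bE$ and
the variance with the weights $m(\cF_\nu)/m(\cF)$. Then
\begin{equation*}
\mu(\cF)=\bE\,\mu(\cF_\nu),\qquad \delta(\cF)=\bE\,\delta(\cF_\nu)+\Var\mu(\cF_\nu).
\end{equation*}
\item[(iv)] As $\ch(\cO_S)=\prod(1-e^{-d_ih})$, we have
\begin{equation*}
\mu_0:=\mu(\cO_S)=-\tfrac12\textstyle\sum d_i,\qquad \delta_0:=\delta(\cO_S)=\tfrac1{12}\sum d_i^2 .
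\end{equation*}
\item[(v)] If $\cM\subset\cO_S$ is the ideal sheaf of a one-dimensional subscheme $C$ of degree $d$, then
\begin{equation*}
\mu(\cM)=\mu_0-\frac ds,\qquad
\frac s2\big(\delta(\cM)-\delta_0\big)=p_a(C)-\Big(\frac{d^2}{2s}+\frac{\kappa d}{2}+1\Big).
\end{equation*}
\end{enumerate}
\end{num}

We begin with a rough bound, which is uniform in the rank.

\begin{lemma}\label{rough}
There is a constant $B$\textup{,} depending only on $S$\textup{,} such that $\delta(\cF)\le B$ for every semistable
torsionfree sheaf $\cF$ on $S$.
\end{lemma}

\begin{proof}
First let $\cE$ be a stable torsionfree sheaf of rank $r$ on a plane $\bP^2\subset\bP^N$. Then $\Hom(\cE,\cE)=k$, and
$\Ext^2_{\bP^2}(\cE,\cE)$ is dual to $\Hom(\cE,\cE(-3))=0$. Riemann--Roch on $\bP^2$ gives
$r^2+2r\ch_2(\cE)-c_1(\cE)^2\le 1$, and therefore $\delta(\cE)\le\delta(\cO_{\bP^2})=c/12$.

Now choose a finite linear projection $\psi\colon S\to\bP^2$. Let $g_1,\dotsc,g_t$ be forms, of degrees
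$n_1,\dotsc,n_t\le n$, which generate the coordinate ring of $S$ as a module over that of $\bP^2$.
The sheaf $\cE=\psi_*\cF$ is torsionfree and has the same Hilbert polynomial as $\cF$. Let $\cE'$ be the first and
$\cE''$ the last of its Harder--Narasimhan quotients.

The $\cO_S$-submodule of $\cF$ generated by $\cE'$ is a quotient of $\bigoplus\cE'(-n_i)$, so it has slope at least
$\mu(\cE')-n$. Hence $\mu(\cE')\le\mu(\cF)+n$. Dually, multiplication by the $g_i$ defines a nonzero map
$\cE\to\bigoplus\cE''(n_i)$ whose kernel is an $\cO_S$-submodule. Its image is thus a quotient of $\cF$, of slope at most
$\mu(\cE'')+n$. Hence $\mu(\cE'')\ge\mu(\cF)-n$.

So $\cE$ is filtered by stable torsionfree sheaves whose slopes differ from $\mu(\cE)$ by at most $n$.
By (\ref{formal})(iii) we may take $B=c/12+n^2$.
\end{proof}

\begin{num}[Notation for Frobenius pull-backs]\label{frob}
Assume that $k$ has characteristic $p>0$. Let $q=p^e$, and let $F\colon\bP^N\to\bP^N$ be the $e$-th iterate of the
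absolute Frobenius. It is flat and $F^*\cO(1)=\cO(q)$. A resolution by sums of line bundles therefore shows that
\begin{equation*}
\mu(F^*\cF)=q\,\mu(\cF),\qquad \delta(F^*\cF)=q^2\delta(\cF).
\end{equation*}

Let $\cM\subset\cO_S$ be the ideal sheaf of a one-dimensional subscheme $C$. Let $(A,\fm)$ be the local ring of
$\bP^N$ at the generic point $\eta$ of $S$, with residue field $K$. We choose coordinates such that $x_0$ does not vanish on
all of $S$, and use $x_0$ to trivialize the twists at $\eta$. The functions $y_i=f_i/x_0^{d_i}$ form a regular system of
parameters of $A$.

By flatness, $\eta$ is the only associated point of $F^*\cM$, and the stalk there is $A/\fm^{[q]}$. (As usual, the
exponent $[q]$ denotes the ideal generated by $q$-th powers.) Let $\cF^j\subset F^*\cM$ be the subsheaf of sections
whose germ lies in the image of $\fm^j$, and set
\begin{equation*}
\cG_j=\cF^j/\cF^{j+1},\qquad \cG=\textstyle\bigoplus_{j\ge0}\cG_j .
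\end{equation*}
Then $\cG$ is a torsionfree sheaf on $S$ with the same Hilbert polynomial as $F^*\cM$. Its generic fiber is
\begin{equation*}
T=K[y_1,\dotsc,y_c]/(y_1^q,\dotsc,y_c^q),
\end{equation*}
which has the basis $y^a$ with $a\in Q=\{0,\dotsc,q-1\}^c$. The summand $\cG_0$ is the ideal $\cM^{[q]}\subset\cO_S$.

For a real number $\lambda$, let $T^\lambda\subset T$ be the generic fiber of the largest member of the
Harder--Narasimhan filtration of $\cG$ whose slopes are all $\ge\lambda$. A homomorphism $\cG\to\cG(n)$ carries
$T^\lambda$ into $T^{\lambda-n}$. Finally, for $b\in Q$ we define a $K$-linear operator $D_b$ on $T$ by
\begin{equation*}
D_b(y^a)=\binom{a_1}{b_1}\dotsm\binom{a_c}{b_c}\,y^{a-b}.
\end{equation*}
\end{num}

\begin{proposition}\label{ops}
For every $\lambda$ we have
\begin{enumerate}
\item[\textup{(i)}] $y_iT^\lambda\subset T^{\lambda-d_i}$ for all $i$\textup{;}
\item[\textup{(ii)}] $D_bT^\lambda\subset T^{\lambda+|b|}$ if $|b|=b_1+\dotsb+b_c<q$.
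\end{enumerate}
\end{proposition}

\begin{proof}
(i) Multiplication by $f_i$ gives maps $\cG_j\to\cG_{j+1}(d_i)$, which act on $T$ as $y_i$.

(ii) For a homogeneous rational function $g$, define the Hasse derivatives $\partial^\gamma g$ by the Taylor expansion
$g(x+\xi)=\sum_\gamma(\partial^\gamma g)\,\xi^\gamma$, where $\xi=(\xi_0,\dotsc,\xi_N)$. Fix $n<q$. For $|\gamma|=n$, the
operator $\partial^\gamma\colon\cO_{\bP^N}\to\cO_{\bP^N}(-n)$ commutes with multiplication by $q$-th powers.
It therefore induces an additive map
\begin{equation*}
F^*\cM\to (F^*\cM)(-n),\qquad g\otimes u\mapsto\partial^\gamma g\otimes u .
\end{equation*}
By the Leibniz rule, this map sends $\cF^j$ into $\cF^{j-n}(-n)$, and it is $\cO_{\bP^N}$-linear on $\cF^j$ modulo
$\cF^{j-n+1}(-n)$. So we obtain a homomorphism $\theta_\gamma\colon\cG\to\cG(-n)$, and
$\theta_\gamma T^\lambda\subset T^{\lambda+n}$.

To compute $\theta_\gamma$ on $T$, consider the linear forms
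\begin{equation*}
\ell_i=x_0\sum_{l=0}^N\frac{\partial y_i}{\partial x_l}\,\xi_l\ \in K[\xi].
\end{equation*}
In the Taylor expansion of $g\,y^a$ with $g\in A$, the terms of degree $n$ in $\xi$ agree modulo $\fm^{|a|-n+1}$ with those
obtained by keeping $g$ fixed and expanding each $y_i$ to first order only. Hence
\begin{equation*}
\sum_{|\gamma|=n}\xi^\gamma\,\theta_\gamma=\sum_{|b|=n}\ell_1^{b_1}\dotsm\ell_c^{b_c}\,D_b .
\end{equation*}
As $S$ is generically smooth, the $\ell_i$ are linearly independent over $K$, and so are their monomials of degree $n$.
Thus each $D_b$ with $|b|=n$ is a $K$-linear combination of the $\theta_\gamma$. Since $T^{\lambda+n}$ is a
$K$-subspace, (ii) follows.
\end{proof}

\begin{num}[The slope function]\label{slope}
We order the monomials of $T$ lexicographically, with $1$ the smallest, and define for $a\in Q$
\begin{align*}
\lambda(a)&=\max\{\lambda : \text{$y^a$ is the leading monomial of an element of $T^\lambda$}\},\\
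w(a)&=a_1d_1+\dotsb+a_cd_c,\\
\varphi(a)&=\lambda(a)+w(a).
\end{align*}
A subspace of dimension $n$ has exactly $n$ leading monomials. Therefore the function $\lambda$ lists the
Harder--Narasimhan slopes of $\cG$, each repeated according to the rank of its quotient. Means and variances of functions
on $Q$ refer to the uniform measure. In particular,
\begin{equation*}
\bE\,w=-(q-1)\mu_0,\qquad \Var w=(q^2-1)\,\delta_0 .
\end{equation*}

Writing each $a_i$ in base $p$ identifies $Q$ with $\{0,\dotsc,p-1\}^{ce}$. We call a function on $Q$ \emph{monotone} if
it is non-decreasing in each of these $ce$ digits.
\end{num}

\begin{corollary}\label{mono}
The functions $\varphi$ and $-\lambda$ are monotone\textup{,} and
\begin{equation*}
\Var\lambda+\Var\varphi\le(q^2-1)\,\delta_0 .
\end{equation*}
\end{corollary}

\begin{proof}
Let $a'$ arise from $a$ by increasing one digit by one. Then $a'=a+b$, where $b$ has a single nonzero entry $b_i=p^l<q$.

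If $u\in T^{\lambda(a)}$ has leading monomial $y^a$, then $y^bu$ has leading monomial $y^{a'}$.
By (\ref{ops})(i), we get $\lambda(a')\ge\lambda(a)-p^ld_i$, that is, $\varphi(a')\ge\varphi(a)$.

By Lucas' theorem, $\binom{a_i'}{p^l}$ is congruent modulo $p$ to the increased digit, so it is nonzero in $K$. Hence, if
$u\in T^{\lambda(a')}$ has leading monomial $y^{a'}$, then $D_bu$ has leading monomial $y^a$. By (\ref{ops})(ii), we get
$\lambda(a)\ge\lambda(a')+p^l$.

Two monotone functions $u,v$ have non-negative covariance \cite{THar}. We recall the argument. For a single digit,
$2\Cov(u,v)$ is the mean of $(u(x)-u(x'))(v(x)-v(x'))\ge0$ over all pairs $(x,x')$. In general, $\Cov(u,v)$ is the mean of the covariances
in the last digit, plus the covariance of the means over the last digit, and induction applies.

Since $w=\varphi+(-\lambda)$, we conclude that $\Var w\ge\Var\varphi+\Var\lambda$.
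\end{proof}

\begin{theorem}\label{ineq}
In the situation of \textup{(\ref{frob})} we have $\delta(\cM)\le\delta_0$. If equality holds\textup{,} then
$\Var\varphi\le B$ for all $q$.
\end{theorem}

\begin{proof}
We apply (\ref{formal})(iii) to the Harder--Narasimhan filtration of $\cG$. With (\ref{rough}) and (\ref{mono}) we get
\begin{equation*}
q^2\delta(\cM)=\delta(\cG)\le B+\Var\lambda\le B+(q^2-1)\delta_0-\Var\varphi .
\end{equation*}
The first assertion follows after dividing by $q^2$ and letting $q\to\infty$. The second is then immediate.
\end{proof}

For the case of equality we use a theorem of Herzog \cite{Her}. It states that a finitely generated module $M$ over a Noetherian
local ring $R$ of characteristic $p$ has finite projective dimension if, for all $e$, a free resolution of $M$ remains
acyclic after base change along the $e$-th Frobenius of $R$.

\begin{proposition}\label{equal}
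In the situation of \textup{(\ref{frob})}\textup{,} suppose that $\delta(\cM)=\delta_0$. Then $\cM$ is invertible.
\end{proposition}

\begin{proof}
\emph{Points of codimension one.} Let $\zeta$ be a generic point of $C$. The ring $\cO_\zeta=\cO_{S,\zeta}$ is a
one-dimensional local domain with infinite residue field, so $\cM_\zeta$ has a reduction generated by one element $z$.
The multiplicity of the ideal $\cM_\zeta$ is $\len(\cO_\zeta/z)$. This is at least $\len(\cO_\zeta/\cM_\zeta)$, with equality
only if $\cM_\zeta=(z)$. Moreover,
\begin{equation*}
\len(\cO_\zeta/\cM_\zeta^{[q]})\ge\len(\cO_\zeta/\cM_\zeta^{q})=q\,\len(\cO_\zeta/z)+O(1).
\end{equation*}

Assume that some $\cM_\zeta$ is not principal. Then the curve defined by $\cG_0=\cM^{[q]}$ has degree at least
$q(d+1)+O(1)$. Only the constants have leading monomial $1$, and $\cG_0$ is a direct summand of $\cG$ of rank one.
Hence $\lambda(0)=\mu(\cG_0)$. On the other hand $\bE\,\lambda=q\mu(\cM)$, so that $\bE\,\varphi=\mu_0-qd/s$. As $-\lambda$ is
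monotone, we find
\begin{equation*}
\varphi(a)\le\lambda(0)+w(a)\le\bE\,\varphi-q/s+w(a)+O(1)
\end{equation*}
for all $a\in Q$. The proportion of elements of $Q$ with $w(a)\le q/(2s)$ is bounded below by a positive number independent of $q$.
So $\Var\varphi$ is unbounded, contradicting (\ref{ineq}).

\emph{Closed points.} We now know that $\cM$ is invertible on the complement $U\subset S$ of a finite set. Along $U$, the
sheaf $F^*\cM$ is invertible over $\cO_{\bP^N}/\cI^{[q]}$. Hence $\cG|_U$ is the direct sum of the sheaves
$f^a\cG_0|_U\cong\cM^{\otimes q}(-w(a))|_U$, where $f^a=f_1^{a_1}\dotsm f_c^{a_c}$.

Let $\cL$ be the double dual of $\cM^{\otimes q}$. Since $S$ is Cohen--Macaulay, $\cL$ has depth two at all closed points.
Thus $\cG$ is a subsheaf of $\bigoplus_a\cL(-w(a))$, of some finite colength $l$. By (\ref{formal}),
\begin{equation*}
q^2\delta_0=\delta(\cG)=\delta(\cL)+(q^2-1)\delta_0-2l/(sq^c).
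\end{equation*}
A negative twist of $\cL$ is the ideal sheaf of a curve, so $\delta(\cL)\le\delta_0$ by (\ref{ineq}). This forces $l=0$. In other words,
\begin{equation*}
\cG_0=\cL\quad\text{and}\quad \cG=\textstyle\bigoplus_a f^a\cG_0
\end{equation*}
on all of $S$, and for every $q$. In particular $\cF^j=\cI^jF^*\cM+\cF^{j+1}$, and so $\cF^j=\cI^jF^*\cM$ by descending induction.

Fix a closed point $x\in S$, let $R=\cO_{\bP^N,x}$ and $I=\cI_x$. Dehomogenizing the $f_i$ at $x$ makes $R/I^{[q]}$ a flat
algebra over $\Lambda=k[Y_1,\dotsc,Y_c]/(Y_1^q,\dotsc,Y_c^q)$. We have just seen that the $I$-adic graded module of
$(F^*\cM)_x$ is $(\cG_0)_x\otimes_k\Lambda$. By the local flatness criterion for a nilpotent ideal, $(F^*\cM)_x$ is flat over $\Lambda$ as well.

Let $P_\bullet$ be a free resolution of $\cM_x$ over $R/I$. The $q$-th power map $R/I\to R/I^{[q]}$ is flat, so base change
turns $P_\bullet$ into a resolution of $(F^*\cM)_x$ by flat $\Lambda$-modules. This resolution stays acyclic after applying
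$-\otimes_\Lambda k$, and the resulting complex is the base change of $P_\bullet$ along the Frobenius of $R/I$. By Herzog's
theorem, $\cM_x$ has finite projective dimension over $R/I$.

Finally, $(F^*\cM)_x$ is filtered by copies of $\cL_x$, so it has depth two. It has the same projective dimension over $R$ as
$\cM_x$, hence $\cM_x$ also has depth two. By the Auslander--Buchsbaum formula, $\cM_x$ is free over $R/I$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
In positive characteristic, the inequality follows from (\ref{ineq}) and (\ref{formal})(v). By (\ref{equal}), equality
implies that $C$ is a Cartier divisor.

In characteristic zero we spread out $C\subset S$ over a finitely generated subring of $k$. After localizing, both schemes
are flat over this ring, and the geometric fibers of $S$ are integral complete intersections. Hilbert polynomials are
constant in the family, so the inequality follows from the one in a closed fiber. If equality holds, the ideal of $C$ is
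invertible on that fiber. By flatness and properness it is then invertible on the generic fiber.

It remains to identify the Cartier divisors $C$ for which equality holds, in any characteristic. Adjunction gives
$2p_a(C)-2=C^2+\kappa d$, so $sC^2=d^2$. With $H$ the hyperplane class, the divisor $D=sC-dH$ satisfies $D\cdot H=D^2=0$.
By the Hodge index theorem on a resolution of $S$, it is numerically trivial. Hence a multiple of $D$ is algebraically
equivalent to zero \cite[9.6.3]{Kl}, and even linearly equivalent to zero because $H^1(\cO_S)=0$.

So $C$ is a torsion element of $\Pic(S)/\mathbf{Z}H$. By a theorem of \v{C}esnavi\v{c}ius and Scholze \cite{CS}, this group is
torsionfree for every complete intersection of dimension at least two over a field. Thus $\cO_S(C)\cong\cO_S(n)$ for some $n$, and
the equation of $C$ lifts to a form of degree $n$. Conversely, a hypersurface section has ideal sheaf $\cO_S(-n)$ and attains
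the bound by (\ref{formal})(i) and (v).
\end{proof}

\begin{example}\label{ex}
Let $S\subset\bP^g$ be the cone over a smooth complex trigonal canonical curve of genus $g\ge11$. This surface is normal and
arithmetically Gorenstein, with $s=2g-2$ and $\kappa=0$.

Two general divisors of the $g^1_3$ span disjoint lines. The cone $C_0$ over their union therefore consists of two plane cubics
meeting in one reduced point. It has degree $6$, and
\begin{equation*}
p_a(C_0)=2>\frac{9}{g-1}+1=\frac{6^2}{2s}+1 .
\end{equation*}
By (\ref{formal})(i) and (v), every member of $|C_0+nH|$ exceeds the bound $(*)$ by the same amount. For $n\gg0$ the general
member is integral, by Bertini's theorem.
\end{example}

\section{Normal surfaces, and related approaches}

\begin{num}[Chern characters]
In this section $S$ is a normal projective surface which is locally a complete intersection, and $H$ is a very ample divisor.
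Weil divisors are intersected by Mumford's rule, that is, by numerical pull-back to a resolution. For a torsionfree sheaf $\cE$ of
rank $r$, we define the second Chern character through the Riemann--Roch formula:
\begin{equation*}
\ch_2(\cE)=\chi(\cE)-r\chi(\cO_S)+\tfrac12c_1(\cE)\cdot K_S .
\end{equation*}
\end{num}

\begin{theorem}\label{thmB}
Let $\cE$ be a slope $H$-semistable torsionfree sheaf of rank $r$ on $S$. If $k$ has characteristic zero\textup{,} or if
$r=1$\textup{,} then
\begin{equation*}
2r\ch_2(\cE)\le c_1(\cE)^2 .
\end{equation*}
In particular\textup{,} $2p_a(C)-2\le C\cdot(C+K_S)$ for every nonzero effective Weil divisor $C$ on $S$.
\end{theorem}

Example (\ref{ex}) has $C_0^2=18/(g-1)<2$, so the theorem fails for Gorenstein singularities. The proof rests on the
following comparison, which involves no stability.

\begin{lemma}\label{amp}
Assume that $k$ has characteristic $p$\textup{,} and let $F_S$ be the $q$-th power Frobenius of $S$. For a torsionfree sheaf
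$\cE$ put $\cE_q=(F_S^*\cE)^{\vee\vee}$. Then $\ch_2(\cE_q)\ge q^2\ch_2(\cE)$.
\end{lemma}

\begin{proof}
We embed $S$ into $\bP^N$ by $H$, with ideal sheaf $\cI$ and codimension $c=N-2$. Let $\cT$ be the $\cI$-adic graded sheaf of
$F^*\cO_S=\cO_{\bP^N}/\cI^{[q]}$. It is the quotient of the symmetric algebra of the vector bundle $\cI/\cI^2$ by the $q$-th
powers of linear elements. So $\cT$ is locally free of rank $q^c$, and
\begin{equation*}
c_1(\cT)=\tfrac12q^c(q-1)\,c_1(\cI/\cI^2)=-\tfrac12q^c(q-1)\big(K_S+(N+1)H\big).
\end{equation*}
We filter $F^*\cE$ by the order of vanishing at the generic point of $S$, as in (\ref{frob}). The graded sheaf is torsionfree on
$S$, and it agrees with the reflexive sheaf $\cE_q\otimes\cT$ wherever $\cE$ is locally free. It is therefore a subsheaf of finite
colength in $\cE_q\otimes\cT$, and
\begin{equation*}\tag{$\dagger$}
\chi(F^*\cE)-r\chi(F^*\cO_S)\le\chi(\cE_q\otimes\cT)-r\chi(\cT).
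\end{equation*}

Write $c_1=c_1(\cE)$. The class $[\cE]-r[\cO_S]$ is supported in dimension at most one. In the Grothendieck group of $\bP^N$ it is
$c_1\cdot H$ times the class of a line, plus a multiple of the class of a point. The Frobenius pull-backs of a point and of a
line have Euler characteristics $q^N$ and $q^N-\frac12q^{N-1}(q-1)(N+1)$. So the left side of $(\dagger)$ is
\begin{equation*}
q^{c+2}\big(\chi(\cE)-r\chi(\cO_S)\big)-\tfrac12q^{c+1}(q-1)(N+1)\,c_1\cdot H .
\end{equation*}
As $c_1(\cE_q)=qc_1$, Riemann--Roch on curves shows that the right side is
\begin{equation*}
q^c\big(\chi(\cE_q)-r\chi(\cO_S)\big)+q\,c_1\cdot c_1(\cT).
\end{equation*}
The terms involving $H$ cancel, and division by $q^c$ gives the lemma.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{thmB})}]
Fix a resolution $\rho\colon X\to S$ and write $K_X=\rho^*K_S+Z_K$. For a torsionfree sheaf $\cF$ on $S$ we put
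$\tilde\cF=(\rho^*\cF)^{\vee\vee}$, and we write $\Delta=2rc_2-(r-1)c_1^2$ for the discriminant of a bundle of rank $r$ on $X$.

Let $\cF$ be reflexive of rank $r$, so that $\rho_*\tilde\cF=\cF$. Near a singular point, $r$ general sections of $\cF$ define a map
$\cO_X^{\,r}\to\tilde\cF$ which is surjective at the generic points of the exceptional curves. The support of its cokernel is finite
over $S$. Hence $\len R^1\rho_*\tilde\cF\le r\len R^1\rho_*\cO_X$, which means that
\begin{equation*}
\chi(\cF)-r\chi(\cO_S)\le\chi(\tilde\cF)-r\chi(\cO_X).
\end{equation*}
Write $c_1(\tilde\cF)=\rho^*c_1(\cF)+Z$ with $Z$ exceptional. By negative definiteness, $Z^2-rZ\cdot Z_K\le-r^2Z_K^2/4$.
Riemann--Roch on $X$ now gives
\begin{equation*}
2r\ch_2(\cF)-c_1(\cF)^2\le-\tfrac14r^2Z_K^2-\Delta(\tilde\cF).
\end{equation*}
In characteristic $p$ we take $\cF=\cE_q$ and obtain from (\ref{amp})
\begin{equation*}\tag{$\ddagger$}
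q^2\big(2r\ch_2(\cE)-c_1(\cE)^2\big)\le-\tfrac14r^2Z_K^2-\Delta(\tilde\cE_q).
\end{equation*}
If $r=1$, then $\Delta=0$, and we let $q\to\infty$.

In characteristic zero, choose an ample divisor $A$ on $X$ such that $T_X(A)$ is globally generated, and spread out all the data.
Semistability is an open condition. So there are closed fibers of arbitrarily large characteristic $p$ in which all hypotheses
and all the numbers involved are preserved. We apply $(\ddagger)$ to such a fiber with $q=p$. It suffices to bound
$\Delta(\tilde\cE_p)$ from below, independently of $p$.

We measure slopes on $X$ by $\mu=c_1\cdot\rho^*H/r$. For a bundle on $X$, let $L_{\max}$ and $L_{\min}$ be the limits of the largest
and smallest slopes of its $e$-th Frobenius pull-backs, divided by $p^e$. Langer \cite[5.1, 2.5]{Lan1} proves the following for a nef polarization:
\begin{enumerate}
\item[(1)] Every bundle of rank $r$ satisfies $H^2\cdot\Delta\ge-r^2(L_{\max}-\mu)(\mu-L_{\min})$.
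\item[(2)] For a semistable bundle, $L_{\max}-\mu$ and $\mu-L_{\min}$ are at most $\frac{r-1}{p-1}A\cdot\rho^*H$.
\end{enumerate}
These slopes do not change when a bundle is modified along the exceptional curves. In particular $\tilde\cE$ is semistable, and
$\tilde\cE_p$ has the same slopes as the Frobenius pull-back of $\tilde\cE$. By (2), the two differences for $\tilde\cE_p$ are at most
\begin{equation*}
\tfrac{p(r-1)}{p-1}A\cdot\rho^*H\le2(r-1)A\cdot\rho^*H .
\end{equation*}
Now (1) provides the required bound.
\end{proof}

\begin{num}[Earlier uses of Frobenius]\label{rel}
Gieseker \cite{Gie} proved Bogomolov's inequality on smooth surfaces by reduction modulo $p$, using Frobenius pull-backs to
magnify the discriminant. On a singular surface $F_S$ is not flat, and its effect on $\chi$ is no longer given by a formula.
This is why we use the Frobenius of $\bP^N$.

Dutta \cite{Dut} compared the two Frobenius maps for modules of finite length over a complete intersection ring, by the
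filtration that underlies (\ref{frob}). Lemma (\ref{amp}) is an analog of his inequality for reflexive sheaves.

Differential operators acting on the graded pieces of such a filtration appear in Sun's work \cite{Sun} on Frobenius direct
images. The projection argument in (\ref{rough}) is that of Le Potier and Simpson \cite{Sim}.
\end{num}

\begin{num}[The role of non-normality]
If $S$ is a normal complete intersection, then $\cG$ agrees with $\bigoplus_a\cM^{[q]}(-w(a))$ outside a finite set. The function
$\varphi$ is then constant, and (\ref{ops}) is not needed. If $\cM$ fails to be invertible along a curve, the proof of
(\ref{equal}) shows that the variance of $\varphi$ has order $q^2$, the same as the main term in $(**)$. Corollary (\ref{mono})
shows that this disturbance can only lower the variance of the slopes.
\end{num}

\section{Open problems}

\begin{num}[Higher rank]
Is $\delta(\cE)\le\delta(\cO_S)$ for every semistable torsionfree sheaf $\cE$ on an integral complete intersection surface? We have
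proved this in rank one. It also follows from (\ref{thmB}) when $S$ is normal and the characteristic is zero. In the remaining cases the
operators of (\ref{ops}) still exist, but they do not relate the different directions in the generic fiber of $\cE$.
\end{num}

\begin{num}[Degrees not divisible by $s$]
In $\bP^3$, the right side of $(*)$ can be lowered by $\epsilon(s-\epsilon)(s-1)/(2s)$, where $\epsilon$ is the remainder of $d$
modulo $s$ (see \cite{Har,Liu}). What is the optimal correction for complete intersections of a given type $(d_1,\dotsc,d_c)$?
The Main Theorem shows only that it is positive for $\epsilon\ne0$.
\end{num}

\begin{num}[Other singularities]
Theorem (\ref{thmB}) holds for local complete intersections and fails for cones over trigonal canonical curves of large genus.
Which normal Gorenstein singularities can be allowed? For the cone over a canonical curve, is it enough that the curve be
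Brill--Noether general?
\end{num}

\end{document}
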